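\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\fF}{\mathfrak F}

\title{Forcing $\Pi$-reduction and failures of separation in the presence of Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Martin's axiom together with $\omega_1=\omega_1^L$ does not decide the separation property at any projective level above the third. For each $n\geq4$ we construct a ccc extension of $L$ where $\MA+2^{\aleph_0}=\aleph_2$ holds and $\Pi^1_n$ has the prewellordering property, so that $\Pi^1_n$-reduction and $\Sigma^1_n$-separation are true. We also construct a ccc extension of $L$ where $\MA+2^{\aleph_0}=\aleph_2$ holds and separation fails on both sides of every level $n\geq4$. The third level remains open.
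\end{abstract}

\section{Introduction}

Luzin's separation theorem for analytic sets and Kuratowski's reduction theorem for coanalytic sets led to the problem of deciding which projective pointclasses behave in the same way.

\begin{definition}
Let $\Gamma$ be a projective pointclass with dual $\check\Gamma$. It has the \emph{separation property} if for all disjoint $X_0,X_1\in\Gamma$ there is a set in $\Gamma\cap\check\Gamma$ which contains $X_0$ and misses $X_1$. It has the \emph{reduction property} if for all $X_0,X_1\in\Gamma$ there are disjoint sets $X_i'\subseteq X_i$ in $\Gamma$ with $X_0'\cup X_1'=X_0\cup X_1$.
\end{definition}

Reduction is usually obtained from a stronger property.

\begin{definition}
$\Gamma$ has the \emph{prewellordering property} if every $P\in\Gamma$ carries a map $\rho:P\to\mathrm{Ord}$ such that, setting $\rho(y)=\infty$ for $y\notin P$, the relations
\[
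x\leq^*y\iff x\in P\wedge\rho(x)\leq\rho(y),\qquad
x<^*y\iff x\in P\wedge\rho(x)<\rho(y)
\]
both belong to $\Gamma$.
\end{definition}

The prewellordering property for $\Gamma$ implies reduction for $\Gamma$. This in turn implies separation for $\check\Gamma$ and the failure of separation for $\Gamma$ (see \cite[Section 4B]{Mos}). In $\ZFC$, the classes $\Pi^1_1$ and $\Sigma^1_2$ have the prewellordering property. In $L$ it holds for every $\Sigma^1_n$ with $n\geq2$ \cite{Add}. Under projective determinacy it holds for $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ \cite{AM,Mar}.

Other patterns can be forced over $L$. Kanovei and Lyubetsky, building on unpublished notes of Harrington, obtained the failure of separation at a given level \cite{KL1} and a lightface form of $\Sigma^1_n$-separation \cite{KL2}. Hoffelner forced boldface $\boldsymbol\Sigma^1_3$-separation \cite{HSep} and $\Pi^1_3$-reduction \cite{HRed}, and combined the latter with $\Sigma$-uniformization at the higher levels \cite{HUp}. Most recently he forced $\Sigma^1_n$-separation for all $n\geq3$ at once, and $\Pi^1_n$-uniformization for any fixed $n\geq 3$ \cite{HGl}.

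We are concerned with the problem whether such patterns can be forced together with $\MA+\neg\mathsf{CH}$. Hoffelner posed it for $\Sigma^1_3$-separation in \cite[Question 2 of the arXiv version]{HSep}. The known results on full forcing axioms with $\omega_1=\omega_1^L$ lie on the side of $L$. The axiom $\mathsf{BPFA}$ then implies $\Sigma^1_3$-uniformization \cite{HFA}, and $\MA+2^{\aleph_0}=\aleph_3$ can be forced together with $\Sigma^1_n$-uniformization for all $n\geq2$ \cite{HMA}. The closest earlier result in the other direction is \cite{HMAI}, where separation fails on both sides of the third level and Martin's axiom holds for indestructibly ccc posets only. We know of no earlier model of $\MA+\neg\mathsf{CH}+\omega_1=\omega_1^L$ in which $\boldsymbol\Pi^1_n$-separation fails for some $n\geq3$.

The obstacle is easy to describe. The method of \cite{HUp} asks whether a $\Pi$-statement survives all forcings in some class, and thins out the class until the answers are stable. It needs the class to be closed under products. But an iteration which forces $\MA$ has to deal with arbitrary ccc posets, and the ccc need not be productive.

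We let Martin's axiom itself provide the closure under products, by asking the questions only over models of $\MA$. The $\Sigma^1_3$-absoluteness of these models then plays the role of Shoenfield's theorem, and the codes move up by one level. Each code has to control $\aleph_2$ many reals, so the posets of size $\aleph_1$ needed for $\MA$ cannot create one by accident. This gives our first main theorem.

\begin{theorem}\label{main1}
Let $n\geq4$. There is a ccc extension of $L$ in which
\begin{enumerate}
\item $\MA$ holds and $2^{\aleph_0}=\aleph_2$,
\item $\Pi^1_n$ and $\boldsymbol\Pi^1_n$ have the prewellordering property, so that $\boldsymbol\Pi^1_n$-reduction and $\boldsymbol\Sigma^1_n$-separation hold,
\item separation fails for $\boldsymbol\Sigma^1_m$ and for $\boldsymbol\Pi^1_m$ whenever $4\leq m<n$.
\end{enumerate}
\end{theorem}

For odd $n$, the first two items were known to be consistent from large cardinals, by way of determinacy. For even $n$ they contradict projective determinacy, and we know of no earlier consistency proof from any hypothesis. The second main theorem treats all levels above the third at once.

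\begin{theorem}\label{main2}
There is a ccc extension of $L$ which satisfies $\MA+2^{\aleph_0}=\aleph_2$ and in which, for every $n\geq4$, there are a pair of disjoint $\Sigma^1_n$-sets and a pair of disjoint $\Pi^1_n$-sets, neither of which can be separated by a $\boldsymbol\Delta^1_n$-set.
\end{theorem}

Together with \cite{HMA}, this shows that under $\MA+\neg\mathsf{CH}+\omega_1=\omega_1^L$ separation at a level $n\geq4$ can hold on the $\Sigma$-side, on the $\Pi$-side, or on neither. We do not settle the case $n=3$, which is the one in the question of \cite{HSep} as it was posed.

Three ideas are taken from \cite{HUp} and its predecessor \cite{HRed}: the transfinite thinning out, the restart after further codes have been forbidden, and the use of ``some tuple is not coded'' as a predicate of higher complexity. We use no theorem of these papers. Coding by branches and specializations of Suslin trees is used with $\MA$ in \cite{FFZ}. Projective coding by ccc forcing with a large continuum goes back to Harrington \cite{Har}. The closed states of Section~\ref{sec:lift} are a form of Robinson's existentially closed structures, and the norm in Section~\ref{sec:first} is a stage comparison in the sense of Moschovakis.

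Sections~\ref{sec:prel}--\ref{sec:allow} develop the coding and the allowable forcings. Section~\ref{sec:thin} contains the thinning out, and Section~\ref{sec:lift} shows how to climb the hierarchy by leaving out codes. The main theorems are proved in Sections~\ref{sec:first} and~\ref{sec:second}. We close with some questions.

\section{Preliminaries}\label{sec:prel}

Reals are elements of $2^\omega$. Angle brackets denote a recursive injective coding of finite tuples of integers and reals by reals. We use the following known facts.

\begin{theorem}\label{MAfacts}
Assume $\MA_{\aleph_1}$.
\begin{enumerate}
\item The product of two ccc posets is ccc (see \cite[Chapter 16]{Jech}).
\item (Bagaria \cite{Bag}) A $\Sigma_1$-statement with parameters in $H(\omega_2)$ which holds in some ccc extension is true. In particular, $\Sigma^1_3$-statements with real parameters are absolute between $V$ and its ccc extensions.
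\item (Caicedo and Friedman \cite{CF}) If $\omega_1=\omega_1^L$, then every set of reals which is $\Sigma_1$-definable over $H(\omega_2)$ with $\omega_1$ as its only parameter is $\Sigma^1_3$.
\end{enumerate}
\end{theorem}

For a tree $S$, let $\Sp(S)$ be the poset of finite partial functions from $S$ to $\omega$ which are injective on chains. If $S$ has no uncountable chain, then $\Sp(S)$ is ccc and makes $S$ special \cite{BMR}. Applying this to a disjoint union of trees, we see that finite products of such posets are ccc.

A family of Suslin trees is \emph{independent} if the product of any finitely many of them, with distinct indices, is ccc. We need a definable independent family of size $\aleph_2$. The construction is a variant of Jensen's.

\begin{lemma}\label{trees}
Assume $V=L$. There is a function $T$, definable without parameters over $L_{\omega_1}$, such that the trees
\[
S^{b,j}=\bigcup_{\alpha<\omega_1}T(b\res\alpha,j)\qquad(b\in2^{\omega_1},\ j<\omega)
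\]
form an independent family of Suslin trees in which every node splits.
\end{lemma}

\begin{proof}
By recursion on $\alpha<\omega_1$ we define a countable set $T(s,j)\subseteq2^\alpha$ for each $s\in2^\alpha$. We arrange that for $\alpha'<\alpha$ the restrictions of its members to $\alpha'$ are exactly the members of $T(s\res\alpha',j)$. We start with $\{\emptyset\}$, and at successor steps we take both immediate extensions of every node.

Let $\delta$ be a limit, and write $T_<(s,j)=\bigcup_{\alpha<\delta}T(s\res\alpha,j)$ for $s\in2^\delta$. We must choose countably many cofinal branches which cover this tree. Let $N_\delta$ be the least $L_\gamma$ with $\gamma>\delta$ which satisfies $\mathsf{ZF}^-$ and ``every set is countable''. It is countable. For $s\notin N_\delta$ we make the $<_L$-least choice. For the $s\in N_\delta$ we make the $<_L$-least simultaneous choice with the following property.
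\begin{itemize}
\item[$(*)$] Let $(s_i,j_i)$, $i<m$, be distinct pairs with $s_i\in2^\delta\cap N_\delta$, and let $t_i\in T(s_i,j_i)$. If $D\in N_\delta$ is a dense open subset of $\prod_{i<m}T_<(s_i,j_i)$, then $(t_i\res\alpha)_{i<m}\in D$ for some $\alpha<\delta$.
\end{itemize}
Such a choice exists. Take the finite support product with one copy of each of these trees for each of its nodes, restricted to the extensions of that node, and meet countably many dense sets.

Now let $(b_i,j_i)$, $i<m$, be distinct. Fix a maximal antichain in $\prod_{i<m}S^{b_i,j_i}$ and let $D$ be the set of conditions which extend a member of it. Take a countable $X\prec L_{\omega_2}$ containing $D$ and the $b_i$, and let $\delta=X\cap\omega_1$. The collapse of $X$ is a level of $L$ in which $\delta$ is uncountable, so it is a subset of $N_\delta$. Hence the $b_i\res\delta$ and $D\cap X$ belong to $N_\delta$. By elementarity the pairs $(b_i\res\delta,j_i)$ are distinct, and $D\cap X$ is dense open in the product of the trees below level $\delta$. By $(*)$, every condition with all coordinates of length at least $\delta$ extends a member of the antichain which lies below level $\delta$. So the antichain is countable.
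\end{proof}

\section{Coding machinery}\label{sec:code}

We first add $\aleph_2$ many Cohen reals and make them definable. Let $\C$ be the poset of finite partial functions from $\omega_2\times2^{<\omega}$ to $\omega$. Over $L$ it adds a sequence $\vec a=(a_\beta\mid\beta<\omega_2)$ of functions $a_\beta:2^{<\omega}\to\omega$.

Fix in $L$ an injective enumeration $(b_\beta\mid\beta<\omega_2)$ of $(2^{\omega_1})^L$, and fix a recursive enumeration $((s_j,k_j)\mid j<\omega)$ of $2^{<\omega}\times\omega$. In $L[\vec a]$ let $\mathbb R$ be the finite support product of the posets
\[
\mathbb R_{\beta,j}=
\begin{cases}
S^{b_\beta,j}&\text{if }a_\beta(s_j)=k_j,\\
\Sp(S^{b_\beta,j})&\text{otherwise.}
\end{cases}
\]
Since $\C$ is Knaster, the trees are still independent in $L[\vec a]$. After forcing with finitely many of them, the others remain ccc and therefore have no uncountable chains. So all finite subproducts of $\mathbb R$ are ccc, and so is $\mathbb R$. Let $W$ be an $\mathbb R$-generic extension of $L[\vec a]$.

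\begin{definition}
A real $x$ is \emph{coded} in an extension of $L[\vec a]$ if that extension contains a $y\in\omega^\omega$ such that, for every $\beta<\omega_2$,
\[
a_\beta(x\res l)\leq y(l)\quad\text{for all but finitely many }l.
\]
\end{definition}

\begin{lemma}\label{complexity}
In every ccc extension of $W$ which satisfies $\MA_{\aleph_1}$, the set of coded reals is $\Sigma^1_4$.
\end{lemma}

\begin{proof}
A special tree has no uncountable branch. So a function $a$ belongs to $A=\{a_\beta\mid\beta<\omega_2\}$ if and only if there is a constructible $b\in2^{\omega_1}$ such that, for all $j$, the tree $S^{b,j}$ has a cofinal branch if $a(s_j)=k_j$, and is special otherwise. This is $\Sigma_1$ in the parameter $\omega_1$. By Theorem~\ref{MAfacts}(3), $A$ is $\Sigma^1_3$. Now $x$ is coded if and only if
\[
\exists y\,\forall a\,\bigl(a\in A\rightarrow\forall^\infty l\ a(x\res l)\leq y(l)\bigr),
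\]
and this is $\Sigma^1_4$.
\end{proof}

The forcing $\Code(x)$ consists of the pairs $(t,F)$ with $t\in\omega^{<\omega}$ and $F\subseteq\omega_2$ finite. We let $(t',F')\leq(t,F)$ if $t'\supseteq t$, $F'\supseteq F$, and
\[
t'(l)\geq a_\beta(x\res l)\quad\text{whenever }\beta\in F\text{ and }|t|\leq l<|t'|.
\]
This poset is $\sigma$-centered and forces that $x$ is coded. It is the same in all models which contain $x$ and $\vec a$ and have the cardinals of $L$.

\section{Allowable forcings}\label{sec:allow}

\begin{definition}
An iteration over a ccc extension of $L[\vec a]$ is \emph{allowable} if it has finite support and length below $\omega_3$, and its iterand at each stage $\alpha$ is forced to be either
\begin{enumerate}
\item a ccc poset of size at most $\aleph_1$, or
\item the poset $\Code(x_\alpha)$ below some condition, for a real $x_\alpha$.
\end{enumerate}
In the second case $\alpha$ is a \emph{coding stage}. Which case applies, and the real $x_\alpha$, may depend on the generic filter up to $\alpha$. An \emph{allowable extension} is a generic extension by such an iteration.
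\end{definition}

Allowable iterations are ccc and have dense subsets of size at most $\aleph_2$. Their tails and their restrictions below a condition are allowable. So is an allowable iteration followed by a name for another one: by the ccc the length of the second has a bound below $\omega_3$, and we pad it with trivial iterands.

The model $W$ is an allowable extension of $L[\vec a]$. Every allowable extension of $W$ has the cardinals of $L$ and satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and $2^{\aleph_2}=\aleph_3$. Over such a model, the usual iteration of length $\omega_2$ which forces $\MA$ is allowable and has no coding stages.

\subsection{No accidental codes}

\begin{lemma}\label{exact}
In an allowable extension of $L[\vec a]$, a real is coded if and only if it equals $x_\alpha$ for some coding stage $\alpha$.
\end{lemma}

\begin{proof}
Each $x_\alpha$ is coded, by genericity. For the converse we work in $L$ with $\C$ followed by the iteration. Conditions are pairs $(c,p)$ with $c\in\C$ and $p$ a finite function on stages. For each $\alpha$ fix a name $\dot e_\alpha$ which is forced to map $\omega_1$ onto the iterand whenever $\alpha$ is not a coding stage. Call $(c,p)$ \emph{determined} if, for each $\alpha\in\dom p$, the condition $(c,p\res\alpha)$ decides whether $\alpha$ is a coding stage, and accordingly $p(\alpha)$ is a specific pair $(t,F)$, or is $\dot e_\alpha(\nu)$ for a specific $\nu<\omega_1$. By the usual induction these conditions are dense.

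Suppose that some condition forces that $\dot y$ witnesses that $\dot x$ is coded, and that $\dot x\neq\dot x_\alpha$ for all coding stages $\alpha$. For each $\beta<\omega_2$ choose a determined extension $r_\beta=(c_\beta,p_\beta)$ and $m_\beta<\omega$ such that $\dom c_\beta\subseteq\omega_2\times2^{<m_\beta}$ and
\[
r_\beta\Vdash\forall l\geq m_\beta\ \ a_\beta(\dot x\res l)\leq\dot y(l).
\]
Let $u_\beta$ be the finite set consisting of $\beta$, the ordinals mentioned in $c_\beta$, and the members of the sets $F$ occurring in $p_\beta$. There is an $I\subseteq\omega_2$ of size $\aleph_2$ on which the following hold.
\begin{itemize}
\item $m_\beta=m$ is constant. The sets $u_\beta$ have the same size and form a $\Delta$-system with root $u$, and $\beta\notin u$. The sets $\dom p_\beta$ form a $\Delta$-system with root $d$.
\item The increasing bijection between $u_\beta$ and $u_{\beta'}$ fixes $u$ and carries $c_\beta$ to $c_{\beta'}$.
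\item For $\alpha\in d$, all $r_\beta$ decide the type of $\alpha$ in the same way. If $\alpha$ is not a coding stage, then $p_\beta(\alpha)$ does not depend on $\beta$. If it is, then $p_\beta(\alpha)=(t_\alpha,F_{\beta,\alpha})$, and the above bijection carries $F_{\beta,\alpha}$ to $F_{\beta',\alpha}$.
\end{itemize}
In the last item we used that there are only $\aleph_1$ possible values at a stage which is not a coding stage.

Fix $\beta_0\in I$. Choose a determined $r=(c,p)\leq r_{\beta_0}$, numbers $l\geq m$ and $k$, and $s\in2^l$ such that $r$ forces
\[
\dot x\res l=s,\qquad\dot y(l)=k,\qquad\dot x_\alpha\res l\neq s\ \text{ for all coding stages }\alpha\in d.
\]
The last statement is already forced by $(c,p\res\alpha)$. For coding stages $\alpha\in d$ write $p(\alpha)=(t'_\alpha,F'_\alpha)$. Fix $l^*$ larger than $l$ and all the $|t'_\alpha|$.

Choose $\beta\in I$ such that $c$ mentions no member of $u_\beta\setminus u$ and $\dom p_\beta\setminus d$ is disjoint from $\dom p$. Let $\pi:u_\beta\to u_{\beta_0}$ be the increasing bijection. Extend $c\cup c_\beta$ to $c'$ by setting $c'(\beta,s)=k+1$ and giving the value $0$ to all remaining points of $(u_\beta\setminus u)\times2^{<l^*}$. Define $p'$ on $\dom p\cup\dom p_\beta$ by
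\[
p'(\alpha)=
\begin{cases}
(t'_\alpha,F'_\alpha\cup F_{\beta,\alpha})&\text{if $\alpha\in d$ is a coding stage},\\
p(\alpha)&\text{for all other }\alpha\in\dom p,\\
p_\beta(\alpha)&\text{if }\alpha\in\dom p_\beta\setminus d.
\end{cases}
\]

We show by induction on $\alpha$ that $(c',p'\res\alpha)$ is a condition which extends the restrictions of $r$ and $r_\beta$. Only a coding stage $\alpha\in d$ needs an argument. There we must see that $(c',p'\res\alpha)$ forces
\[
a_\gamma(x_\alpha\res i)\leq t'_\alpha(i)\qquad\text{for }\gamma\in F_{\beta,\alpha}\text{ and }|t_\alpha|\leq i<|t'_\alpha|.
\]
This inequality is forced with $\pi(\gamma)$ in place of $\gamma$, since $r\leq r_{\beta_0}$. That settles the case $\gamma\in u$. If $\gamma\notin u$, note that $x_\alpha\res i\neq s$. So $a_\gamma(x_\alpha\res i)$ is either $0$ or is prescribed by $c_\beta$, and in the latter case it equals $a_{\pi(\gamma)}(x_\alpha\res i)$. The inequality follows.

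Thus $(c',p')$ extends $r_\beta$ and forces $a_\beta(\dot x\res l)=k+1>\dot y(l)$. As $l\geq m$, this is a contradiction.
\end{proof}

\subsection{Models and frames}

We will compare many generic extensions, and it is convenient to have them in one universe. Let $V^*$ be a generic extension of $W$ by $\operatorname{Col}(\omega,\omega_3^L)$. From now on we work in $V^*$, and $\omega_1,\omega_2,\omega_3$ denote the cardinals of $L$.

A \emph{model} is an allowable extension of $W$ by a filter in $V^*$. When quantifying over models we identify $M$ with the set $H(\omega_3)^M$, so that the models form a set. Since $\mathcal P(\omega_2)^M$ is countable, $V^*$ contains $M$-generic filters through every condition of every allowable iteration in $M$. ``Definable'' means definable in $V^*$.

\begin{lemma}\label{definability}
Let $M$ be a model.
\begin{enumerate}
\item Statements about $V^*$ with parameters in $M$ can be expressed in $M$, uniformly in $M$. A subset of $M$ which is definable from parameters in $M$ belongs to $M$.
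\item Suppose that an allowable extension of $M$ has some property definable from parameters in $M$. Then there is an allowable $\Q\in M$ such that all $\Q$-generic extensions of $M$ have this property. In particular, such an extension can be chosen mutually generic with any given allowable extension of $M$.
\end{enumerate}
The second item holds in the same way for properties of pairs $(M',O)$ with $O\in M'$, where $O$ is then given by a name.
\end{lemma}

\begin{proof}
$V^*$ is a $\operatorname{Col}(\omega,\omega_3^L)$-generic extension of $M$ (see \cite[Chapter 26]{Jech}), and this forcing is weakly homogeneous. This gives (1). For (2), apply (1) in the extension. Some condition forces the property, and we restrict the iteration below it.
\end{proof}

The next definition collects what the thinning out needs.

\begin{definition}\label{frame}
Let $k\geq3$. A \emph{$k$-frame} is a triple $(\cS,\preceq,Z)$, definable from parameters in $W$. Here $\cS$ is a set of models of $\MA$, called \emph{states}. The relation $\preceq$ is a partial order on $\cS$, and $M\preceq M'$ implies that $M'$ is an allowable extension of $M$. For each state $M$, $Z(M)$ is a set of reals of $M$ which is lightface $\Sigma^1_{k+1}$ in $M$. We require the following.
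\begin{enumerate}
\item[(F1)] If $M\preceq M'$, then $Z(M)\subseteq Z(M')$, and $\Sigma^1_k$-statements with real parameters in $M$ are absolute between $M$ and $M'$.
\item[(F2)] There is a state $M$ with $Z(M)=\emptyset$.
\item[(F3)] Let $M$ be a state and let $X$ be a set of at most one real of $M$. There is an $M'\succeq M$ which contains a real not in $M$ and has $Z(M')=Z(M)\cup X$.
\item[(F4)] If $M_0,M_1\succeq M$ are mutually generic over $M$, then there is an $M_2\succeq M_0,M_1$ with $Z(M_2)=Z(M_0)\cup Z(M_1)$.
\item[(F5)] Every chain has a bound. If the chain has length $\omega_2$, then its limit is a bound.
\end{enumerate}
A \emph{chain} is a $\preceq$-increasing sequence of states $M_i=M_0[G\res\delta_i]$, $i<\lambda$, where $\lambda\leq\omega_2$ is a limit ordinal, $G$ is generic for an allowable iteration in $M_0$, and $(\delta_i\mid i<\lambda)\in M_0$ is strictly increasing and cofinal in its length. The \emph{limit} of the chain is $M_0[G]$. A \emph{bound} is a state $M'$ which is an allowable extension of the limit, with $M_i\preceq M'$ for all $i$ and $Z(M')=\bigcup_iZ(M_i)$.
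\end{definition}

By (F1), $\Sigma^1_{k+1}$-statements persist upwards along $\preceq$. We use this without further mention. We refer to an application of (F3) with $X=\{x\}$ as \emph{coding $x$}.

\begin{lemma}\label{base}
There is a $3$-frame $\fF_3$.
\end{lemma}

\begin{proof}
The states are all models of $\MA$. We let $M\preceq M'$ if $M'$ is an allowable extension of $M$, and $Z(M)$ is the set of reals coded in $M$. It is $\Sigma^1_4$ by Lemma~\ref{complexity}. By Lemma~\ref{exact}, an allowable iteration over a model adds to the coded reals exactly those at its coding stages. In particular, every model extends to a state with no further codes, by forcing $\MA$.

(F1) follows from Theorem~\ref{MAfacts}(2). For (F2), force $\MA$ over $W$. For (F3), add a Cohen real, force with $\Code(x)$ if $X=\{x\}$, and then force $\MA$.

For (F4), let $M_i=M[G_i]$ with $G_0\times G_1$ generic for $\Q_0\times\Q_1$. This product is ccc, because $M\models\MA$. So the iterands of $\Q_1$ remain ccc when $\Q_1$ is forced over $M_0$. They keep their form, as the definition of $\Code(x)$ is absolute. Hence $\Q_1$ is dense in an allowable iteration of $M_0$ with the same iterands. By symmetry, $M[G_0\times G_1]$ is an allowable extension of both $M_0$ and $M_1$. Its coded reals are those in $Z(M_0)\cup Z(M_1)$. Now force $\MA$.

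For (F5), every coding stage of the chain lies below some $\delta_i$, so we obtain a bound by forcing $\MA$ over the limit. If $\lambda=\omega_2$, every subset of $\omega_1$ in the limit lies in some $M_i$. A poset which is ccc in the limit is ccc in any $M_i$ containing it. So the limit already satisfies $\MA$.
\end{proof}

\subsection{Long iterations}

Fix a frame. A \emph{position} is a pair $(M,O)$, where $M$ is a state and $O\in M$ is a set of reals disjoint from $Z(M)$. The members of $O$ are the forbidden codes. We say that $(M',O')$ \emph{extends} $(M,O)$ if $M\preceq M'$ and $O\subseteq O'$.

A set $\cG$ of positions is \emph{continuous} if it has the following property. Let $((M_i,O_i)\mid i<\lambda)$ be increasing in $\cG$, where the $M_i$ form a chain whose limit contains $(O_i\mid i<\lambda)$. Then $(M',\bigcup_iO_i)\in\cG$ for every bound $M'$ of the chain.

\begin{lemma}\label{long}
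Let $\cG$ be continuous and let $(M_0,O_0)\in\cG$. For $e<\omega$ and reals $x$, let $D_e(x)\subseteq\cG$. Assume that $\cG$ and the map $(e,x)\mapsto D_e(x)$ are definable from parameters in $M_0$, and that every $(M,O)\in\cG$ with $x\in M$ has an extension in $D_e(x)$. Then there is an $(N,O)\in\cG$ which extends $(M_0,O_0)$ and which, for every $e$ and every real $x\in N$, extends a member of $D_e(x)$.
\end{lemma}

\begin{proof}
In $M_0$ we define, by recursion on $i<\omega_2$, ordinals $\delta_i<\omega_3$, an allowable iteration up to $\delta_i$, and names $\dot O_i$, starting with $\delta_0=0$. We require that for every generic $G$ the positions $(M_0[G\res\delta_i],O_i)$ form an increasing sequence in $\cG$. By Lemma~\ref{definability}(1), this can be expressed in the forcing language.

Each initial segment has only $\aleph_2$ nice names for reals. So we can use a bookkeeping which presents every pair $(e,\dot x)$ at some stage where $\dot x$ is a name for the iteration built so far.

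Suppose that stage $i$ presents $(e,\dot x)$. Lemma~\ref{definability}(2) and the maximal principle give a name for an allowable iteration which leads to an extension in $D_e(x)$, together with a name for its set of forbidden codes. We append this iteration, with a trivial iterand to ensure $\delta_{i+1}>\delta_i$. At a limit $i<\omega_2$ we take the finite support limit and append, in the same way, an iteration which leads to a bound. We let $O_i$ be the union of the earlier sets.

Let $N$ be the limit of the resulting chain of length $\omega_2$, and let $O=\bigcup_iO_i$. By (F5) and continuity, $(N,O)\in\cG$. Every real of $N$ has a name in an initial segment, so it was treated.
\end{proof}

\section{Thinning out}\label{sec:thin}

In this section $(\cS,\preceq,Z)$ is a $k$-frame and $P$ is a $\Pi^1_{k+1}$-formula with one free real variable.

\subsection{The idea}

We would like to define $x\leq^*y$ by ``$\langle0,x,y\rangle\notin Z$'' and $x<^*y$ by ``$\langle1,x,y\rangle\notin Z$''. Both are $\Pi^1_{k+1}$.

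If $P(x)$ holds in all further states, then $x$ can safely receive rank $0$. This commits us never to code $\langle0,x,y\rangle$, among other tuples. Once we discard the states which break these commitments, more instances of $P$ become safe, and they receive rank $1$. We continue until nothing changes. In the end every real either has a rank or can be forced out of $P$ without breaking a commitment.

For this to make sense, ranks must not change when we pass to a larger state. This is where (F4), and so Martin's axiom, is used.

\subsection{The derivative}

\begin{definition}
By recursion on $\xi$ we define $\cS_\xi\subseteq\cS$ and, for each state $M$, sets $P_\xi(M)$ and $B_\xi(M)$. With $x,y$ ranging over the reals of $M$, let
\begin{align*}
\cS_\xi&=\{M\in\cS\mid Z(M)\cap B_\zeta(M)=\emptyset\text{ for all }\zeta<\xi\},\\
P_\xi(M)&=\{x\mid M'\models P(x)\text{ for all }M'\in\cS_\xi\text{ with }M'\succeq M\},\\
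B_\xi(M)&=\{\langle0,x,y\rangle\mid x\in P_\xi(M),\ y\notin\textstyle\bigcup_{\zeta<\xi}P_\zeta(M)\}\\
&\qquad\cup\{\langle1,x,y\rangle\mid x\in P_\xi(M),\ y\notin P_\xi(M)\}.
\end{align*}
\end{definition}

The sets $\cS_\xi$ decrease with $\xi$, and so the sets $P_\xi(M)$ increase.

\begin{lemma}\label{thin}
The following hold for every ordinal $\xi$.
\begin{enumerate}
\item[(a)] Let $N$ be a state. Suppose that every $u\in Z(N)$ belongs to some $M\preceq N$ such that $M\in\cS_\xi$ and $u\notin\bigcup_{\zeta<\xi}B_\zeta(M)$. Then $N\in\cS_\xi$.
\item[(b)] If $M\preceq M'$ are both in $\cS_\xi$, then $P_\xi(M')\cap M=P_\xi(M)$ and $B_\xi(M')\cap M=B_\xi(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume both statements below $\xi$.

For (a), we show $N\in\cS_\zeta$ by induction on $\zeta\leq\xi$. Zero and limit steps are immediate. Let $\zeta<\xi$ and $N\in\cS_\zeta$. Given $u\in Z(N)$, take $M$ as in the hypothesis. By (b) at $\zeta$ we have $B_\zeta(N)\cap M=B_\zeta(M)$, so $u\notin B_\zeta(N)$. Hence $N\in\cS_{\zeta+1}$.

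For (b), the inclusion $P_\xi(M)\subseteq P_\xi(M')$ holds because $\preceq$ is transitive. Let $x\in M$ be a real outside $P_\xi(M)$. There is an $M_1\succeq M$ in $\cS_\xi$ in which $P(x)$ fails. By Lemma~\ref{definability}(2) we may take $M_1$ mutually generic with $M'$ over $M$. By (F4) there is an $M_2\succeq M',M_1$ with $Z(M_2)=Z(M')\cup Z(M_1)$. As $M'$ and $M_1$ are in $\cS_\xi$, part (a) gives $M_2\in\cS_\xi$. The $\Sigma^1_{k+1}$-statement $\neg P(x)$ persists from $M_1$ to $M_2$. Therefore $x\notin P_\xi(M')$.

The assertion about $B_\xi$ follows from those about the $P_\zeta$ for $\zeta\leq\xi$.
\end{proof}

Since $\cS$ is a set, the sequence $(\cS_\xi)$ is constant from some ordinal $\theta$ on. We write $\cS_\infty=\cS_\theta$. This set contains the state given by (F2).

For $M\in\cS_\infty$, let $\rho^M(x)$ be the least $\xi$ with $x\in P_\xi(M)$, and let $\rho^M(x)=\infty$ if there is none. Put $B(M)=\bigcup_\xi B_\xi(M)$. Unwinding the definitions, we get
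\begin{equation}\label{B}
\begin{aligned}
\langle0,x,y\rangle\in B(M)&\iff\rho^M(x)<\infty\text{ and }\rho^M(x)\leq\rho^M(y),\\
\langle1,x,y\rangle\in B(M)&\iff\rho^M(x)<\rho^M(y).
\end{aligned}
\end{equation}
We have $Z(M)\cap B(M)=\emptyset$. By Lemma~\ref{thin}(b), $\rho$ and $B$ are absolute between states $M\preceq M'$ in $\cS_\infty$.

\section{Raising the level by leaving out codes}\label{sec:lift}

Let $\fF=(\cS,\preceq,Z)$ be a $k$-frame. We construct from it a $(k+1)$-frame, all of whose states violate separation on both sides of level $k+1$.

\subsection{Closed states}

For a state $M$, let $U(M)$ be the set of reals of $M$ which are not in $Z(M)$. For $i<2$ put
\[
X_i(M)=\{x\mid\langle i,x\rangle\in Z(M)\},\qquad
Y_i(M)=\{x\mid\langle2+i,x\rangle\in U(M)\}.
\]
In $M$, the sets $X_i$ are $\Sigma^1_{k+1}$ and the sets $Y_i$ are $\Pi^1_{k+1}$. Reals of the form $\langle4,x\rangle$ are reserved for the codes of the next frame.

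A position $(M,O)$ is \emph{admissible} if $X_0(M)\cap X_1(M)=\emptyset$ and there is no $x$ with both $\langle2,x\rangle$ and $\langle3,x\rangle$ in $O$. An \emph{$O$-extension} of $M$ is a state $M'\succeq M$ such that $(M',O)$ is an admissible position. The admissible positions form a continuous set, since a violation at a bound would already occur in the chain.

\begin{definition}
A state $M$ is \emph{closed} if
\begin{enumerate}
\item[(C1)] $(M,U(M))$ is admissible, that is, both pairs $X_0,X_1$ and $Y_0,Y_1$ are disjoint;
\item[(C2)] every $\Sigma^1_{k+1}$-statement with real parameters in $M$ which holds in some $U(M)$-extension of $M$ holds in $M$;
\item[(C3)] in $M$, neither of the two pairs is separated by a $\boldsymbol\Delta^1_{k+1}$-set.
\end{enumerate}
\end{definition}

A \emph{candidate} is a pair $\varphi_0,\varphi_1$ of $\Sigma^1_{k+1}$-formulas with a real parameter. A real $x$ \emph{refutes} it for $X_0,X_1$ if $\varphi_0(x)$ and $\varphi_1(x)$ have the same truth value, or if $x\in X_i$ and $\neg\varphi_i(x)$ for some $i$. The same definition applies to $Y_0,Y_1$. Then (C3) says that every candidate is refuted for each of the two pairs.

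\begin{lemma}\label{closure}
For every admissible $(M,O)$ there is a closed $N\succeq M$ such that $O\subseteq U(N)$ and every real of the form $\langle4,x\rangle$ in $U(N)$ belongs to $O$.
\end{lemma}

\begin{proof}
Let $\cG$ be the set of admissible extensions $(M',O')$ of $(M,O)$ such that $O'\setminus O$ contains no real $\langle4,x\rangle$. It is continuous. We apply Lemma~\ref{long} to four kinds of requirements. In each case we show how to meet the requirement, starting from a position $(M',O')\in\cG$ which contains its real parameter.

\smallskip\noindent
\emph{Case 1: a real $x$.} We require that $\langle4,x\rangle\in O\cup Z$, and that one of $\langle2,x\rangle,\langle3,x\rangle$ is in $Z$. Code $\langle4,x\rangle$ unless it is in $O$. Then code one of the other two reals which is not in $O'$. Admissibility is preserved.

\smallskip\noindent
\emph{Case 2: a $\Sigma^1_{k+1}$-statement $\varphi$.} We require a position $(M'',O'')$ such that $\varphi$ holds in $M''$ or holds in no $O''$-extension of $M''$. If $\varphi$ holds in some $O'$-extension of $M'$, pass to it. Otherwise keep $(M',O')$.

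\smallskip
In the remaining two cases we are given a candidate. We require a position $(M'',O'')$ and a real which refutes the candidate in every $O''$-extension of $M''$. In both cases we first use (F3) to find $M_1\succeq M'$ with $Z(M_1)=Z(M')$ and a real $x\in M_1\setminus M'$. No tuple involving $x$ lies in $Z(M_1)\cup O'$.

\smallskip\noindent
\emph{Case 3: a candidate for $X_0,X_1$.} Let $O_1=O'\cup\{\langle0,x\rangle,\langle1,x\rangle\}$. If no $O_1$-extension of $M_1$ satisfies $\varphi_0(x)\vee\varphi_1(x)$, take $(M_1,O_1)$.

Otherwise some $O_1$-extension $M_2$ satisfies $\varphi_i(x)$ for some $i$. Code $\langle1-i,x\rangle$ over $M_2$, obtaining $M_3$. As $\langle i,x\rangle\notin Z(M_3)$, the position $(M_3,O')$ is in $\cG$. In all its extensions, $x\in X_{1-i}$ and $\varphi_i(x)$ holds. So $x$ refutes the candidate, whatever the truth value of $\varphi_{1-i}(x)$.

\smallskip\noindent
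\emph{Case 4: a candidate for $Y_0,Y_1$.} Let $O_1$ consist of $O'$ and all reals $\langle j,y\rangle\in U(M_1)$ with $j<2$. For $i<2$ let $O^i=O_1\cup\{\langle2+i,x\rangle\}$. Both positions $(M_1,O^i)$ are in $\cG$. If for some $i$ no $O^i$-extension of $M_1$ satisfies $\varphi_i(x)$, take $(M_1,O^i)$. In its $O^i$-extensions we have $x\in Y_i$ and $\neg\varphi_i(x)$.

Otherwise there are $O_1$-extensions $M^0,M^1$ of $M_1$ with $M^i\models\varphi_i(x)$. We may take them mutually generic over $M_1$. Let $M_2$ be given by (F4). Then $Z(M_2)$ is disjoint from $O'$. Suppose that $y\in X_0(M_2)\cap X_1(M_2)$. One of $\langle0,y\rangle,\langle1,y\rangle$ is then in $Z(M^0)$ and the other in $Z(M^1)$. So $y\in M^0\cap M^1=M_1$. By the choice of $O_1$ both tuples are in $Z(M_1)$, which is impossible. Hence $(M_2,O')\in\cG$, and $\varphi_0(x)\wedge\varphi_1(x)$ holds in all its extensions.

\smallskip
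Let $(N,O^*)$ be given by Lemma~\ref{long}. Case 1 and admissibility give (C1) and the assertion about the reals $\langle4,x\rangle$. If $(N,O^*)$ extends $(M'',O'')$, then every $U(N)$-extension of $N$, including $N$ itself, is an $O''$-extension of $M''$. So Case 2 gives (C2), and Cases 3 and 4 give (C3).
\end{proof}

\subsection{The next frame}

Let $\cS^+$ be the set of closed states. For $M,M'\in\cS^+$ put
\begin{align*}
M\preceq^+M'&\iff M\preceq M'\text{ and }U(M)\subseteq U(M'),\\
Z^+(M)&=\{x\mid\exists y\ \langle4,\langle x,y\rangle\rangle\in U(M)\}.
\end{align*}

\begin{lemma}\label{lift}
$\fF^+=(\cS^+,\preceq^+,Z^+)$ is a $(k+1)$-frame. Moreover, if $M'$ is a bound in $\fF$ for a chain of $\fF^+$, then this chain has a bound $N\succeq M'$ in $\fF^+$.
\end{lemma}

\begin{proof}
$Z^+(M)$ is $\Sigma^1_{k+2}$ in $M$. If $M\preceq^+M'$, then $M'$ is a $U(M)$-extension of $M$, and $Z(M')\cap M=Z(M)$. So (F1) follows from (C2). For (F2), apply Lemma~\ref{closure} to $(M,\emptyset)$, where $Z(M)=\emptyset$.

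For (F3), take $M_1\succeq M$ with $Z(M_1)=Z(M)$ and a real $y\in M_1\setminus M$. Apply Lemma~\ref{closure} to $M_1$ and
\[
O=U(M)\cup\{\langle4,\langle x,y\rangle\rangle\mid x\in X\}.
\]
The resulting $N$ satisfies $M\preceq^+N$ and $Z^+(N)=Z^+(M)\cup X$.

For (F4), let $M_0,M_1\succeq^+M$ be mutually generic over $M$. Let $M_2$ be given by (F4) for $\fF$, and let $O=U(M_0)\cup U(M_1)$. We have $M_0\cap M_1=M$, and the sets $Z(M_0)$ and $Z(M_1)$ both agree with $Z(M)$ on the reals of $M$. Hence $O$ is disjoint from $Z(M_2)$. For the same reason, a violation of admissibility of $(M_2,O)$ would be a violation of (C1) in $M_0$, in $M_1$ or in $M$. Lemma~\ref{closure} now gives $N\succeq^+M_0,M_1$ with $Z^+(N)=Z^+(M_0)\cup Z^+(M_1)$.

For (F5), let $(M_i\mid i<\lambda)$ be a chain of $\fF^+$, let $M'$ be any bound for it in $\fF$, and let $O=\bigcup_iU(M_i)$. The sequence of the $U(M_i)$ belongs to the limit by Lemma~\ref{definability}(1). By continuity, $(M',O)$ is admissible. Lemma~\ref{closure} gives a bound $N\succeq M'$ in $\fF^+$. This also proves the last assertion.

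Finally let $\lambda=\omega_2$, and let $N$ be the limit. It is a bound in $\fF$, and each of its reals lies in some $M_i$. So $U(N)=O$, which gives (C1) and $Z^+(N)=\bigcup_iZ^+(M_i)$. Every $U(N)$-extension of $N$ is a $U(M_i)$-extension of $M_i$, so (C2) for the $M_i$ gives (C2) for $N$. It also shows that $\Sigma^1_{k+1}$-statements are absolute between $M_i$ and $N$. Since $Z(N)\cap M_i=Z(M_i)$, a real which refutes a candidate in $M_i$ refutes it in $N$. This gives (C3). So $N$ is a bound in $\fF^+$.
\end{proof}

Starting with $\fF_3$, we define $\fF_{k+1}=\fF_k^+$, and we write $\preceq_k$ and $Z_k$ for the order and the coded sets of $\fF_k$. A state of $\fF_{k+1}$ is a state of $\fF_k$, and $\preceq_{k+1}$ is contained in $\preceq_k$. For $m\geq4$, every state of $\fF_m$ satisfies (C1) and (C3) at level $m$.

\section{Proof of the first main theorem}\label{sec:first}

Fix $n\geq4$. Let $P$ be a $\Pi^1_n$-formula such that every $\Pi^1_n$-set is a recursive preimage of the set defined by $P$, and every $\boldsymbol\Pi^1_n$-set is a continuous preimage of it. We carry out Section~\ref{sec:thin} for $P$ and the frame $\fF_{n-1}=(\cS,\preceq,Z)$.

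\subsection{The iteration}

Let $\cG=\{(M,\emptyset)\mid M\in\cS_\infty\}$. This set is nonempty, and it is continuous by Lemma~\ref{thin}(a). There are two kinds of requirements.

\smallskip\noindent
\emph{Forcing reals out of $P$.} For a real $x$, we require that $\rho^M(x)<\infty$ or $M\models\neg P(x)$. If $M\in\cS_\infty$ and $\rho^M(x)=\infty$, then $x\notin P_\theta(M)$. So some $M'\succeq M$ in $\cS_\infty$ satisfies $\neg P(x)$.

\smallskip\noindent
\emph{Adding the permitted codes.} For a real $u$, we require that $u\in Z(M)\cup B(M)$. If $M\in\cS_\infty$ and $u\notin B(M)$, code $u$. The resulting state is in $\cS_\infty$ by Lemma~\ref{thin}(a).

\smallskip
Let $N\in\cS_\infty$ be given by Lemma~\ref{long} for these requirements.

\subsection{Properties of the final universe}

As a state, $N$ is a ccc extension of $L$ and satisfies $\MA+2^{\aleph_0}=\aleph_2$. It is a state of $\fF_m$ for $4\leq m<n$, so item (3) of Theorem~\ref{main1} holds. It remains to prove item (2). Write $\rho=\rho^N$. This function belongs to $N$ by Lemma~\ref{definability}(1).

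\begin{lemma}
For every real $x\in N$ we have $N\models P(x)$ if and only if $\rho(x)<\infty$. Moreover, $Z(N)$ consists of the reals of $N$ which are not in $B(N)$.
\end{lemma}

\begin{proof}
If $x\in P_\xi(N)$, then $N\models P(x)$, because $N\in\cS_\xi$. Suppose that $\rho(x)=\infty$, and let $M\preceq N$ be a state in $\cS_\infty$ which meets the first requirement for $x$. Then $\rho^M(x)=\infty$, so $M\models\neg P(x)$. This persists to $N$.

We know that $Z(N)$ and $B(N)$ are disjoint. For every real $u\in N$ there is an $M\preceq N$ in $\cS_\infty$ with $u\in Z(M)\cup B(M)$, and this set is contained in $Z(N)\cup B(N)$.
\end{proof}

By the lemma and \eqref{B}, the relations associated with $\rho$ satisfy, in $N$,
\[
x\leq^*y\iff\langle0,x,y\rangle\notin Z(N),\qquad
x<^*y\iff\langle1,x,y\rangle\notin Z(N).
\]
Since $Z(N)$ is lightface $\Sigma^1_n$ in $N$, both relations are $\Pi^1_n$. Composing $\rho$ with the reductions to $P$, we obtain the prewellordering property for $\Pi^1_n$ and for $\boldsymbol\Pi^1_n$. This proves Theorem~\ref{main1}. \qed

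\section{The second main theorem}\label{sec:second}

It suffices to find a model which is a state of every $\fF_k$. We build one allowable iteration over $W$, choosing names as in the proof of Lemma~\ref{long}. It passes through models $M_{i,k}$, for $i<\omega_2$ and $3\leq k<\omega$, in lexicographic order. We maintain the following requirement.
\begin{itemize}
\item[$(\dagger)$] For each $k$, the models $M_{i,j}$ with $j\geq k$ are states of $\fF_k$ and form a $\preceq_k$-increasing sequence.
\end{itemize}

Let $M_{0,3}$ be a state of $\fF_3$ with $Z_3(M_{0,3})=\emptyset$. Given $M_{0,k}$ with $Z_k(M_{0,k})=\emptyset$, apply Lemma~\ref{closure} to $(M_{0,k},\emptyset)$. This gives a state $M_{0,k+1}\succeq_kM_{0,k}$ of $\fF_{k+1}$ with $Z_{k+1}(M_{0,k+1})=\emptyset$.

Now let $0<i<\omega_2$. For each $k$, let $\mathcal C_k$ be the sequence of the models $M_{i',j}$ with $i'<i$ and $j\geq k$. By $(\dagger)$ it is a chain of $\fF_k$. All these chains have the same limit, and $\mathcal C_{k+1}$ is cofinal in $\mathcal C_k$.

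Let $M_{i,3}$ be a bound for $\mathcal C_3$ in $\fF_3$. Suppose that $M_{i,k}$ is a bound for $\mathcal C_k$ in $\fF_k$. It is then also a bound for $\mathcal C_{k+1}$ in $\fF_k$. By the last assertion of Lemma~\ref{lift}, there is a bound $M_{i,k+1}\succeq_kM_{i,k}$ for $\mathcal C_{k+1}$ in $\fF_{k+1}$. These choices preserve $(\dagger)$.

Let $N$ be the extension of $W$ by the whole iteration. For each $k$ it is the limit of a chain of $\fF_k$ of length $\omega_2$. By (F5) it is a state of $\fF_k$. So $N$ is a ccc extension of $L$ which satisfies $\MA+2^{\aleph_0}=\aleph_2$, and it satisfies (C1) and (C3) at every level $n\geq4$. This proves Theorem~\ref{main2}. \qed

\section{Open questions}

Our coding cannot be moved down to the third level. By Theorem~\ref{MAfacts}(2), no ccc forcing over a model of $\MA+\neg\mathsf{CH}$ changes the truth of a $\Sigma^1_3$-statement. If one uses other forcings, or other intermediate models, then the proof of (F4) is lost. So the following form of Hoffelner's question remains.

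\begin{question}
Is $\MA+\neg\mathsf{CH}+\omega_1=\omega_1^L$ consistent with $\boldsymbol\Sigma^1_3$-separation, or at least with the failure of $\boldsymbol\Sigma^1_3$-reduction?
\end{question}

The rank $\rho$ does not distinguish between mutually generic copies of a real, and our argument does not select among them.

\begin{question}
Can Theorem~\ref{main1} be strengthened to $\Pi^1_n$-uniformization?
\end{question}

Finally, one may ask for the counterpart of the global theorem of \cite{HGl}.

\begin{question}
Is there a forcing extension of $L$ in which $\MA+\neg\mathsf{CH}$ holds together with $\boldsymbol\Sigma^1_n$-separation for all $n\geq4$?
\end{question}

\end{document}
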